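\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lvol}{\underline{\mathrm{vol}}}
\newcommand{\uvol}{\overline{\mathrm{vol}}}
\newcommand{\HBC}{H_{\mathrm{BC}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSH}{PSH}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{K\"ahler currents by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

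\begin{document}

\begin{abstract}
Boucksom, Guedj and Lu proved that the Fujiki class consists exactly of the compact complex manifolds that have the bounded mass property and carry a Bott--Chern class of positive volume. We give a short proof of their theorem, which uses no global Monge--Amp\`ere equation, no Hahn--Banach duality and no Fujita approximation. It rests on a single Perron envelope. If the envelope is infinite, compactness produces a K\"ahler current. If it is finite, balayage on small balls shows that the volume is small.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The usual way to extract a K\"ahler current from a numerical hypothesis is to solve a global complex Monge--Amp\`ere equation. Demailly and P\u{a}un \cite{DP04} used Yau's theorem \cite{Yau78} to show that a nef class of positive top self-intersection on a compact K\"ahler manifold is big, and Boucksom \cite{B02} extended this to pseudo-effective classes of positive volume. Chiose \cite{Chi16} shortened the argument by pairing Yau's theorem with the duality lemma of Lamari \cite{Lam99}. The same pair of tools underlies Popovici's bigness criterion \cite{Pop16} and Tosatti's recent proof of the transcendental Morse inequality \cite{Tos26}.

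Without the K\"ahler assumption, the first two statements were conjectured in \cite{DP04,B02}. Manifolds with special Hermitian metrics were treated by Chiose \cite{Chi16} and Wang \cite{Wan16}. Guedj--Lu \cite{GL22}, for nef classes, and Boucksom--Guedj--Lu \cite{BGL}, in general, then showed that a uniform bound on Monge--Amp\`ere masses is enough. Our aim is to give a direct proof of the latter result.

\smallskip

Let $(X,\om)$ be a compact connected Hermitian manifold of dimension $n$, and $\theta$ a smooth real $(1,1)$-form, not necessarily closed. We write $\{\theta\}$ for the set of currents $\theta+\ddc\f$. The form $\theta$ and its class are \emph{psef} if $\{\theta\}$ contains a positive current, and \emph{big} if $\theta-c\om$ is psef for some $c>0$. Products of positive currents are taken in the non-pluripolar sense. The new ingredient is the following inequality of measures, which requires no assumption on $X$.

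\begin{thmA}
Let $\theta$ be big, and let $\delta>0$ be such that $\theta-\delta\om$ is not psef. Then $\{\theta\}$ contains a positive current $T$ with minimal singularities such that
$$
T^n\le n\delta\,T^{n-1}\wedge\om .
$$
\end{thmA}

For a smooth $T$, this inequality would hold if the smallest eigenvalue of $T$ were everywhere at most $\delta$. To obtain a weak form of that condition we take, roughly speaking, the largest $\theta$-psh function $u$ such that $\theta+\ddc u\ge\delta\om$ where $u>0$. It exists because $\theta-\delta\om$ is not psef. On a small ball, maximality forces $u$ to lie within a quadratic error of its balayage, and Stokes' theorem turns this into the inequality.

\smallskip

The manifold $X$ has the \emph{bounded mass property} if
$$
\uvol(\om):=\sup\left\{\int_X(\om+\ddc\f)^n\ \Big|\ \f\in C^\infty(X),\ \om+\ddc\f>0\right\}<+\infty .
$$
This is a genuine restriction, since Xia and Zhang \cite{XZ26} have shown that it fails on the Hopf threefold. As in the introduction of \cite{BGL}, the \emph{lower volume} $\lvol(\{\theta\})$ of a big class is the infimum of $\int_XT^n$ over the positive currents $T\in\{\theta\}$ with minimal singularities. Its \emph{upper volume} $\uvol(\{\theta\})$ is the supremum over all positive $T\in\{\theta\}$. For $\alpha=\{\theta\}\in\HBC^{1,1}(X,\R)$ one sets
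$$
\vol(\alpha):=\lim_{\e\searrow0}\uvol(\{\theta+\e\om\})
$$
if $\alpha$ is psef, and $\vol(\alpha):=0$ otherwise. Lower volumes give the same limit (Remark~\ref{rmk:def}).

\begin{thmB}
Assume that $X$ has the bounded mass property, and let $\theta$ be psef.
\begin{itemize}
\item[(i)] If $\theta$ is not big, then $\lvol(\{\theta+\e\om\})=O(\e)$ as $\e\searrow0$.
\item[(ii)] If $\theta$ is closed, the following are equivalent:
\begin{itemize}
\item[(a)] $\theta$ is big;
\item[(b)] $\int_XT^n>0$ for every positive $T\in\{\theta\}$ with minimal singularities;
\item[(c)] $\int_XT^n>0$ for some positive $T\in\{\theta\}$;
\item[(d)] $\vol(\{\theta\})>0$.
\end{itemize}
\end{itemize}
\end{thmB}

Part (i) recovers the vanishing of the lower volume outside the big cone, for classes that need not be closed \cite[Theorem~3.20]{BGL}. Part (ii) gives the main result of that paper, \cite[Theorem~C and Corollary~3.23]{BGL}.

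\begin{thmC}[Boucksom--Guedj--Lu]
The following conditions on $X$ are equivalent:
\begin{enumerate}
\item $X$ is in the Fujiki class $\cC$;
\item $X$ has the bounded mass property, and $\vol(\alpha)>0$ for some $\alpha\in\HBC^{1,1}(X,\R)$;
\item $X$ has the bounded mass property, and $\int_XT^n>0$ for some closed positive $(1,1)$-current $T$.
\end{enumerate}
\end{thmC}

The original proof first establishes the semicontinuity and quasi-monotonicity of non-pluripolar masses, the concentration of Monge--Amp\`ere measures of envelopes on contact sets, the continuity of volumes on the big cone, and a Fujita approximation theorem. It then solves degenerate Hermitian Monge--Amp\`ere equations on a sequence of modifications by means of \cite{GL23}, and concludes with Lamari's lemma. Of these steps we keep only an easy case of quasi-monotonicity, proved directly in Lemma~\ref{lem:compare}.

No result of \cite{BGL} is used. We rely on local Bedford--Taylor theory, Demailly's regularization and the Vitali covering theorem. At the very end we also use the standard description of the class $\cC$ by K\"ahler currents. All of these except the covering theorem are needed in \cite{BGL} as well.

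\smallskip

Several ideas are borrowed. Bounding the smallest eigenvalue of $T$ through the ratio of $T^n$ to $T^{n-1}\wedge\om$ is common to \cite{DP04,Chi16,Pop16,BGL}; we use this relation in the opposite direction. Modifying a Perron envelope on a small ball is the classical way to see that it is a supersolution \cite{BT82,Ish87,EGZ11}. Envelopes of other kinds have been used to estimate volumes by Witt Nystr\"om \cite{WN19} and Guedj--Lu \cite{GL22}. We have not found the envelope of \S\ref{sec:env}, or Theorem~A, in the literature.

\section{Quasi-psh functions and their masses}

This section fixes notation and states the classical facts that we use. A general reference is \cite{GZ17}.

\subsection{Quasi-psh functions}

For $U\subset X$ open, $\PSH(U,\theta)$ is the set of quasi-psh functions $u$ on $U$ with $\theta+\ddc u\ge0$, and $\PSH(\theta):=\PSH(X,\theta)$. Given $\kappa>0$, every point has a neighborhood carrying a smooth function $q$ such that
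\begin{equation}\label{equ:freeze}
\theta\le\ddc q\le\theta+\kappa\om .
\end{equation}
Indeed, take a quadratic polynomial in local coordinates with $\ddc q=\theta+\frac\kappa2\om$ at the given point. Hence $u$ is $\theta$-psh if and only if $q+u$ is psh for every local smooth $q$ with $\ddc q\ge\theta$. The usual properties of psh functions therefore carry over.

\begin{itemize}
\item[(P1)] The set $\{u\in\PSH(\theta)\mid\sup_Xu=0\}$ is compact in $L^1(X)$.
\item[(P2)] If a nonempty family in $\PSH(U,\theta)$ is locally uniformly bounded above, the usc regularization of its supremum is $\theta$-psh.
\item[(P3)] Let $B\subset U$ be open, $u\in\PSH(U,\theta)$ and $w\in\PSH(B,\theta)$. If $\limsup_{z\to\zeta}w(z)\le u(\zeta)$ for all $\zeta\in U\cap\partial B$, then the function equal to $\max\{u,w\}$ on $B$ and to $u$ on $U\setminus B$ is $\theta$-psh.
\end{itemize}

A function $u\in\PSH(\theta)$, or the current $\theta+\ddc u$, has \emph{minimal singularities} if $v\le u+O(1)$ for each $v\in\PSH(\theta)$. Such functions exist when $\theta$ is psef, by (P2). We need two consequences of Demailly's regularization theorem \cite{Dem92}; see \cite{BK07} for an elementary proof of the second.

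\begin{itemize}
\item[(R1)] If $\theta$ is big, some $\theta$-psh function is locally bounded outside a proper analytic subset.
\item[(R2)] Every bounded $\om$-psh function on $X$ is a decreasing limit of smooth $\om$-psh functions.
\end{itemize}

\subsection{Monge--Amp\`ere products}

For locally bounded quasi-psh functions $u_i$ and smooth forms $\theta_i$, the product $\bigwedge_i(\theta_i+\ddc u_i)$ is defined by multilinearity from the products of Bedford and Taylor \cite{BT82,BT87}. It is continuous along decreasing sequences of $C\om$-psh functions with locally bounded limits, and it does not charge pluripolar sets. It is also \emph{plurifine local}: its restriction to a plurifine open set depends only on the restrictions of the $u_i$ to that set. Sets of the form $\{f>g\}$, with $f,g$ quasi-psh, are plurifine open.

The product is positive when each $u_i$ is $\theta_i$-psh. Indeed, by \eqref{equ:freeze}, $\theta_i+\kappa\om+\ddc u_i$ is locally the sum of $\ddc(q_i+u_i)\ge0$ and a smooth semipositive form, and we can let $\kappa\to0$. In particular, such a product increases when semipositive forms are added to its factors.

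We will also use balayage \cite[Proposition~9.1]{BT82}.

\begin{itemize}
\item[(Bal)] Let $p$ be a locally bounded psh function on an open set $U\subset\C^n$, and $B\Subset U$ an open ball. There is a psh function $P\ge p$ on $U$ with $P=p$ on $U\setminus B$ and $(\ddc P)^n=0$ on $B$.
\end{itemize}

Now let $T=\theta+\ddc\f\ge0$ be arbitrary, and $0\le j\le n$. As in \cite{BEGZ10,BGL}, put
$$
T^j\wedge\om^{n-j}:=\lim_{k\to\infty}\one_{\{\f>-k\}}\,(\theta+\ddc\max\{\f,-k\})^j\wedge\om^{n-j}.
$$
Each measure on the right is positive. Indeed, locally there is a smooth $\theta$-psh function $h\le-k$, and plurifine locality allows us to replace $\max\{\f,-k\}$ by the $\theta$-psh function $\max\{\f,h\}$. By locality again, the measures increase with $k$.

The limit is thus a positive Borel measure, possibly of infinite mass, which does not charge pluripolar sets. If $\f$ agrees with a bounded quasi-psh function $v$ on a plurifine open set, the limit agrees there with $(\theta+\ddc v)^j\wedge\om^{n-j}$. Expanding binomially on each set $\{\f>-k\}$ shows that, for $c>0$,
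\begin{equation}\label{equ:mono}
(T+c\om)^n\ge T^n\quad\text{and}\quad(T+c\om)^n\ge c^n\om^n .
\end{equation}

\subsection{The bounded mass property}

This property enters only through the following routine estimate (compare \cite{GL22,BGL}).

\begin{lem}\label{lem:mass}
Assume $\uvol(\om)<\infty$. Let $A\ge1$, $\pm\theta\le A\om$ and $0\le j\le n$, and set $M:=(3A)^n\,\uvol(\om)$.
\begin{itemize}
\item[(i)] If $v\in\PSH(A\om)$ is bounded, then $(\theta+\ddc v)^j\wedge\om^{n-j}$ has total variation at most $M$.
\item[(ii)] If $T\in\{\theta\}$ is positive, then $\int_XT^j\wedge\om^{n-j}\le M$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\theta+\ddc v=S-\sigma$, where $S:=A\om+\ddc v\ge0$ and $\sigma:=A\om-\theta$ satisfies $0\le\sigma\le2A\om$. Then
$$
\big|(S-\sigma)^j\wedge\om^{n-j}\big|\le(S+\sigma)^j\wedge\om^{n-j}\le(3A\om+\ddc v)^n .
$$
The last measure has mass at most $M$, by (R2) and continuity along decreasing sequences. This proves (i). For (ii), write $T=\theta+\ddc\f$ and apply (i) to $v=\max\{\f,-k\}$.
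\end{proof}

\section{The Perron envelope}

In this section we prove Theorem~A. The bounded mass property plays no role here.

\subsection{Construction of the envelope}\label{sec:env}

\begin{prop}\label{prop:env}
Let $\delta>0$. Assume that $\theta$ is psef and that $\theta-\delta\om$ is not. Then there is $u\in\PSH(\theta)$ with minimal singularities such that, for every open set $B\subset X$ and every $w\in\PSH(B,\theta-\delta\om)$,
\begin{equation}\label{equ:max}
\limsup_{z\to\zeta}w(z)\le u(\zeta)\ \text{ for all }\zeta\in\partial B\quad\Longrightarrow\quad w\le u\ \text{ on }B .
\end{equation}
\end{prop}

\begin{proof}
Cover $X$ by finitely many relatively compact coordinate balls $U_i$. On each of them choose a bounded smooth function $h_i\ge0$ that is $(\theta-\delta\om)$-psh, for instance a large multiple of $|z|^2$. Set
$$
\cF:=\big\{v\in\PSH(\theta)\ \big|\ \max\{v,h_i\}\in\PSH(U_i,\theta-\delta\om)\text{ for all }i\big\}.
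$$
This family contains every nonpositive $\theta$-psh function.

We claim that $\cF$ is uniformly bounded above. Otherwise there are $v_j\in\cF$ with $s_j:=\sup_Xv_j\to+\infty$. By (P1) we may assume that $v_j-s_j\to v\in\PSH(\theta)$ in $L^1(X)$. The $(\theta-\delta\om)$-psh functions
$$
\max\{v_j,h_i\}-s_j=\max\{v_j-s_j,\ h_i-s_j\}
$$
then converge to $v$ in $L^1(U_i)$. Hence $\theta-\delta\om+\ddc v\ge0$ on every $U_i$, which contradicts the hypothesis.

Let $u$ be the usc regularization of the supremum of $\cF$. It is $\theta$-psh by (P2). It has minimal singularities, since it dominates all nonpositive $\theta$-psh functions. Moreover, $\max\{u,h_i\}$ is the usc regularization of $\sup_{v\in\cF}\max\{v,h_i\}$, so $u\in\cF$ by (P2).

Finally, let $w$ satisfy the boundary condition in \eqref{equ:max}. Define $u'$ to be $\max\{u,w\}$ on $B$ and $u$ elsewhere. By (P3), $u'$ is $\theta$-psh. By (P3) applied to $\max\{u,h_i\}$ and $w$ on $B\cap U_i\subset U_i$, the function $\max\{u',h_i\}$ is $(\theta-\delta\om)$-psh. Thus $u'\in\cF$, and so $u'\le u$.
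\end{proof}

\subsection{A mass inequality on balls}

Let $B=\{|z-a|<r\}\subset\C^n$, and put $\rho:=|z-a|^2-r^2$ and $\beta:=\ddc|z|^2=\ddc\rho$.

\begin{lem}\label{lem:ball}
Let $p,P$ be bounded psh functions on $B$, and $\lambda>0$. If $(\ddc P)^n=0$ and $P+\lambda\rho\le p\le P$, then
$$
\int_B(\ddc p)^n\le n\lambda\int_B(\ddc p)^{n-1}\wedge\beta .
$$
\end{lem}

\begin{proof}
We first recall a standard form of the comparison principle. Let $f\le g$ be bounded psh functions on $B$ such that $g-f\to0$ at $\partial B$, and let $R$ be a closed positive $(n-1,n-1)$-current on $B$. Then
\begin{equation}\label{equ:cp}
\int_B\ddc g\wedge R\le\int_B\ddc f\wedge R .
\end{equation}
Indeed, for $s>0$ the function $g_s:=\max\{f,g-s\}$ equals $f$ outside a compact subset of $B$. By Stokes' theorem, $\ddc g_s\wedge R$ and $\ddc f\wedge R$ have the same mass. As $s\to0$ we have $g_s\to g$ uniformly, so $\ddc g_s\wedge R\to\ddc g\wedge R$ weakly, and \eqref{equ:cp} follows.

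Set $m_k:=\int_B(\ddc p)^k\wedge(\ddc P)^{n-k}$, so that $m_0=0$. For $1\le k\le n$ we have
\begin{align*}
m_k&\le m_{k-1}+\lambda\int_B(\ddc p)^{k-1}\wedge(\ddc P)^{n-k}\wedge\beta\\
&\le m_{k-1}+\lambda\int_B(\ddc p)^{n-1}\wedge\beta .
\end{align*}
The first line is \eqref{equ:cp} for $(f,g)=(P+\lambda\rho,p)$. The second is \eqref{equ:cp} for $(f,g)=(p,P)$, applied $n-k$ times. Induction on $k$ gives the result.
\end{proof}

\subsection{The Monge--Amp\`ere measure of the envelope}

\begin{proof}[Proof of Theorem A]
Let $u$ be given by Proposition~\ref{prop:env}, and set $T:=\theta+\ddc u$. Since $u$ has minimal singularities, (R1) shows that it is locally bounded on the complement $\Omega$ of a proper analytic subset. It suffices to prove the inequality on $\Omega$.

Fix $\kappa>0$. Each point of $\Omega$ lies in a coordinate chart $U\subset\Omega$ on which
$$
\om\le\beta\le(1+\kappa)\om\quad\text{and}\quad\theta\le\ddc q\le\theta+\kappa\om
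$$
for some smooth function $q$. The function $p:=q+u$ is psh and locally bounded on $U$.

Let $B\Subset U$ be a ball, and let $P$ be given by (Bal). Set $\lambda:=\delta+\kappa$ and
$$
w:=P-q+\lambda\rho\quad\text{on }B .
$$
Then
$$
\theta-\delta\om+\ddc w\ \ge\ (\theta-\ddc q)-\delta\om+\lambda\beta\ \ge\ 0 .
$$
Since $P$ is usc on $U$ and equals $p$ on $\partial B$, we also have $\limsup_{z\to\zeta}w(z)\le u(\zeta)$ for $\zeta\in\partial B$. Thus \eqref{equ:max} gives $w\le u$, so that
$$
P+\lambda\rho\le p\le P\quad\text{on }B,
$$
and Lemma~\ref{lem:ball} applies. The differences $\ddc p-T$ and $T+\kappa\om-\ddc p$ are smooth semipositive forms. Hence $\mu(B)\le\nu(B)$, where $\mu,\nu$ are the Radon measures on $\Omega$ given by
$$
\mu:=T^n,\qquad\nu:=n(\delta+\kappa)(1+\kappa)\,(T+\kappa\om)^{n-1}\wedge\om .
$$

This holds for all open balls $B\Subset U$, and therefore for all closed balls in $U$. By the Vitali covering theorem for Radon measures \cite[Theorem~2.8]{Mat95}, each open subset of $U$ is, up to a $\mu$-null set, a countable disjoint union of closed balls contained in it. So $\mu\le\nu$ on open subsets of $U$, and on Borel subsets by outer regularity. The charts $U$ cover $\Omega$, hence $\mu\le\nu$ on $\Omega$. We conclude by letting $\kappa\to0$.
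\end{proof}

\begin{rmk}
If $\theta$ and $\om$ are K\"ahler forms, then $u$ is bounded and (R1) is not needed. Integrating the inequality of Theorem~A shows that $\theta-\om$ is big whenever $\int_X\theta^n>n\int_X\theta^{n-1}\wedge\om$. This is Popovici's criterion \cite{Pop16}, obtained here without Yau's theorem.
\end{rmk}

\section{Volumes and the Fujiki class}

In \S\S\ref{sec:closed}--\ref{sec:big} we assume that $X$ has the bounded mass property. We fix a psef form $\theta$ and a constant $A$ with $\pm\theta\le(A-2)\om$, and take $M$ as in Lemma~\ref{lem:mass}. That lemma then applies to $\theta+\e\om$ for all $\e\in[0,2]$.

\subsection{Comparison of masses in a closed class}\label{sec:closed}

Theorem~A bounds the mass of one current. When $\theta$ is closed, the next lemma transfers this bound to other currents. It is a simple variant of \cite[Theorem~B]{BGL}. The idea of rescaling a potential so that the two functions being compared agree near the poles comes from the K\"ahler case \cite{BEGZ10,DDL23}.

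\begin{lem}\label{lem:compare}
Assume that $\theta$ is closed, and set $\eta:=\theta+\e\om$ with $\e\in[0,2]$. Let $S,T\in\{\eta\}$ be positive currents such that $S\ge c\om$ for some $c>0$ and $T$ has minimal singularities. Then
$$
\int_XS^n\le\int_XT^n+2nM\e .
$$
\end{lem}

\begin{proof}
Let $v\in\PSH(A\om)$ be bounded. The polynomial $\tau\mapsto\int_X(\theta+\tau\om+\ddc v)^n$ equals $\int_X\theta^n$ at $\tau=0$, by Stokes' theorem. By Lemma~\ref{lem:mass}, its derivative is at most $nM$ in absolute value on $[0,2]$. Thus
\begin{equation}\label{equ:stokes}
\left|\int_X(\eta+\ddc v)^n-\int_X\theta^n\right|\le nM\e .
\end{equation}

Write $S=\eta+\ddc\f$ and $T=\eta+\ddc u$. Choose $s\in(0,1)$ so small that $(1-s)S+s\eta\ge0$. Then $(1-s)\f$ is $\eta$-psh, so after adding a constant to $u$ we may assume that $u\ge(1-s)\f$. For $k>0$ large, set
$$
u_k:=\max\{u,-k\},\qquad v_k:=\max\{u_k,\f+sk\},\qquad E:=\{u_k\le\f+sk\}.
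$$
On $E$ the function $\f$ is finite and $(1-s)\f\le u\le\f+sk$. There we have $\f\ge-k$, hence $u\ge-(1-s)k$. This shows that $E\subset\{u>-k\}$.

The functions $u_k$ and $v_k$ are bounded and $A\om$-psh, and they agree on the plurifine open set $X\setminus E$. Applying \eqref{equ:stokes} to both and using plurifine locality, we get
$$
\int_E(\eta+\ddc v_k)^n\le\int_E(\eta+\ddc u_k)^n+2nM\e=\int_ET^n+2nM\e .
$$
On the plurifine open set $\{u>-k\}\supset E$, the function $v_k$ agrees with the $\eta$-psh function $\max\{u,\f+sk\}$. The measure $(\eta+\ddc v_k)^n$ is therefore positive on $E$. It equals $S^n$ on the plurifine open set $\{\f+sk>u_k\}\subset E$, which contains $\{\f>\sup_Xu-sk\}$ when $k$ is large. Hence
$$
\int_{\{\f>\sup_Xu-sk\}}S^n\le\int_XT^n+2nM\e ,
$$
and we let $k\to\infty$.
\end{proof}

\subsection{Classes of positive volume}\label{sec:big}

\begin{proof}[Proof of Theorem B]
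(i) Assume that $\theta$ is not big, and let $0<\e\le2$. Then $\theta+\e\om$ is big, while $(\theta+\e\om)-2\e\om$ is not psef. Theorem~A with $\delta=2\e$ and Lemma~\ref{lem:mass} give a positive current $T_\e\in\{\theta+\e\om\}$ with minimal singularities such that
\begin{equation}\label{equ:small}
\int_XT_\e^n\le2n\e\int_XT_\e^{n-1}\wedge\om\le2nM\e .
\end{equation}

(ii) Assume (a), and choose $S\in\{\theta\}$ with $S\ge c\om$ for some $c>0$. Then $\int_XS^n>0$ by \eqref{equ:mono}, and Lemma~\ref{lem:compare} with $\e=0$ gives (b). Clearly (b) implies (c), and (c) implies (d) by \eqref{equ:mono}.

It remains to show that (d) implies (a). Let $0<\e\le1$, and let $S\in\{\theta+\e\om\}$ be positive. Lemma~\ref{lem:compare} applies to $S+\e\om\in\{\theta+2\e\om\}$. Together with \eqref{equ:mono}, it yields
\begin{equation}\label{equ:uplow}
\uvol(\{\theta+\e\om\})\le\lvol(\{\theta+2\e\om\})+4nM\e .
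\end{equation}
If $\theta$ is not big, the right-hand side is at most $8nM\e$ by \eqref{equ:small}, so $\vol(\{\theta\})=0$.
\end{proof}

\begin{rmk}\label{rmk:def}
For closed psef $\theta$, inequality \eqref{equ:uplow} shows that the lower and upper volumes of $\{\theta+\e\om\}$ have the same limit as $\e\searrow0$. In \cite{BGL}, the volume of a closed class is also described as the mass of a current with minimal singularities. By Theorem~B~(ii), Theorem~C holds with any of these definitions.
\end{rmk}

\subsection{Manifolds of the Fujiki class}

We use the following characterization \cite[Theorem~3.4]{DP04}. A compact complex manifold is in the class $\cC$, that is, bimeromorphic to a compact K\"ahler manifold, if and only if it has a K\"ahler modification, if and only if it carries a K\"ahler current. A K\"ahler current is a closed $(1,1)$-current $S$ with $S\ge c\om$ for some $c>0$.

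\begin{proof}[Proof of Theorem C]
Assume (1). Let $\pi\colon Y\to X$ be a modification with a K\"ahler form $\om_Y$, scaled so that $\om_Y\ge\pi^*\om$. If $\f$ is smooth and $\om+\ddc\f>0$, then
$$
\int_X(\om+\ddc\f)^n=\int_Y(\pi^*\om+\ddc\pi^*\f)^n\le\int_Y(\om_Y+\ddc\pi^*\f)^n=\int_Y\om_Y^n .
$$
So $X$ has the bounded mass property. The closed current $T:=\pi_*\om_Y$ satisfies $T\ge\om$, hence $\int_XT^n>0$ by \eqref{equ:mono}. This proves (3).

Condition (3) implies (2), by the implication (c)$\Rightarrow$(d) of Theorem~B applied to the Bott--Chern class of $T$.

Finally, assume (2). The class $\alpha$ is psef by the definition of its volume, and therefore big by Theorem~B. It thus contains a K\"ahler current, and $X$ is in the class $\cC$.
\end{proof}

\end{document}
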